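# Hausdorff and Box Dimension of Bilinear Fractal Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension and the box dimension of fractal interpolation surfaces over arbitrary rectangular grids. The vertical scaling function may depend on both variables and is assumed to have no zeros. Unless the surface is a deformed cylinder over a boundary curve, its Hausdorff dimension is given by a variational formula over invariant measures, and its box dimension by a pressure equation. Cylinders are treated as well. We characterize when the two dimensions agree and show that they can differ for equally spaced data.

## 1. Introduction

A sampled texture is a table of heights on a rectangular grid. Bilinear fractal interpolation fills in such a table with a rough function whose roughness is controlled by a second table, that of the scaling factors. Barnsley and Massopust [5] proposed this procedure as a variant of fractal interpolation [4]. They computed the box dimension of the resulting curves for equally spaced knots and equal scaling factors at the two ends. Curves are now well understood: see [7, 12] for box dimension and [2, 14, 20] for Hausdorff dimension.

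Textures, however, are surfaces. Fractal surfaces go back to [19], and the construction on rectangular grids used here is that of Małysz [17] and Ruan and Xu [21]. Box dimensions were found in [9, 13, 15, 17] under restrictions such as constant scaling, or equal spacing together with a uniform sum condition. Bárány and Verma [3] studied the Hausdorff dimension of self-affine surfaces over triangles. The closest earlier work is by Małysz [18]. He finds the Hausdorff dimension over an equally spaced $N\times N$ grid when the scaling is a Lipschitz function of one variable, and in that setting it equals the box dimension.

We allow any grid and any piecewise smooth scaling function $S(x,y)$ without zeros. Theorem 1 shows that, apart from cylinders, the graph $\Gamma$ satisfies
$$\dim_H\Gamma=\max\Big\{2,\ \sup_\mu\Big(1+\frac{h_1}{\chi_1}+\frac{h_2}{\chi_2}-\frac{\chi_S+h_1+h_2-h}{\max\{\chi_1,\chi_2\}}\Big)\Big\}.$$
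Here $h,h_1,h_2$ are the entropies of an invariant measure $\mu$ and of its two marginals, and $\chi_1,\chi_2,\chi_S$ are its contraction rates. Replacing $h_i$ by $\chi_i$ gives the box dimension. For given boundary heights, at most two choices of the interior heights produce a cylinder.

Each of the two inequalities requires a new argument. The surface is a non-conformal attractor in $\mathbb R^3$, where invariant measures can fail to detect the Hausdorff dimension [8]. The covering arguments for carpets [1, 10] do not suffice, because the slope over a small square may be inherited from a much earlier stage of the construction. This is dealt with in Sections 4 and 5.

For the lower bound we cut the surface into sections and look for two words with different slopes, as in [18]. A section is not the attractor of a single iterated function system (IFS), and in our case the scaling also varies along it. Sections 6 and 7 prove an entropy estimate that holds uniformly over sections. It develops the entropy method of [2, 11]; the comparison of two directions also appears in [14].

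## 2. Fractal surfaces as fixed points of operators

Let $I:=[0,1]$ and $M,N\ge2$. Choose knots $0=x_0<\dots<x_M=1$ and $0=y_0<\dots<y_N=1$, and put $a_i:=x_i-x_{i-1}$, $b_j:=y_j-y_{j-1}$. Let $u_i:I\to[x_{i-1},x_i]$ and $v_j:I\to[y_{j-1},y_j]$ be affine bijections, increasing for odd and decreasing for even indices. The inverses of the maps $l_{ij}:=u_i\times v_j$ fit together to form a continuous map $L:I^2\to I^2$.

Throughout, $S,q:I^2\to\mathbb R$ are continuous, they are $C^2$ on each closed cell $l_{ij}(I^2)$, and $0<|S|<1$. The Read–Bajraktarević operator $g\mapsto q+S\cdot g\circ L$ is a contraction of $C(I^2)$. Its fixed point satisfies
$$f=q+S\cdot f\circ L,\tag{2.1}$$
and $\Gamma$ denotes the graph of $f$.

**Example 1.** Prescribe heights and scaling factors at the grid points, the latter all in $(0,1)$ or all in $(-1,0)$. Let $g$ and $S$ be their cellwise bilinear interpolants. Let $g_0$ be the bilinear function that agrees with $g$ at the four corners, and set $q:=g-S\cdot g_0\circ L$. Since $L$ maps grid points to corners, $f$ interpolates the heights. This is the **bilinear fractal surface** of [21].

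**Definition 1.** The function $f$ is a **cylinder along $y$** if
$$f(x,y)=f_0(x,y)+f_1(x,y)f(x,0)$$
with $f_0,f_1\in C^1(I^2)$ and $f_1$ nowhere zero. Cylinders along $x$ are defined symmetrically.

The graph is invariant under the IFS
$$w_{ij}(p,z):=\big(l_{ij}p,\ S(l_{ij}p)z+q(l_{ij}p)\big).$$
Fix a box $\mathbb X:=I^2\times[-z_0,z_0]$ that contains $\Gamma$ and is mapped into itself.

A word $\omega$ in the letters $(i,j)$ has a first component $U$ and a second component $V$. We write $\omega|k$ for its prefix of length $k$. The symbols $u_\omega,v_\omega,l_\omega,w_\omega$ denote compositions, with the first letter outermost, and $a_\omega,b_\omega$ denote products. Then
$$w_\omega(p,z)=(l_\omega p,\Phi_\omega(p,z)),\qquad \Phi_\omega(p,z)=S_\omega(p)z+q_\omega(p).$$
Put $s_\omega:=\max|S_\omega|$. The letters $C,c$ denote positive constants that may change from line to line. Summing a geometric series gives
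$$\|\nabla\log|S_\omega|\|_\infty\le C,\qquad c\,s_\omega s_{\omega'}\le s_{\omega\omega'}\le s_\omega s_{\omega'}.\tag{2.2}$$
The diameter of $w_\omega(\mathbb X)$ tends to zero as $|\omega|\to\infty$, because this set lies within $2z_0s_\omega$ of the graph over $l_\omega(I^2)$.

**Lemma 1.** *If $p=(x,y)$ and $p'=(x',y')$ lie in $l_\omega(I^2)$, then*
$$|f(p)-f(p')|\le Cs_\omega+C\sum_{k<|\omega|}s_{\omega|k}\Big(\frac{|x-x'|}{a_{\omega|k}}+\frac{|y-y'|}{b_{\omega|k}}\Big).$$

*Proof.* By (2.1), $|f(p)-f(p')|\le|S(p)|\,|f(Lp)-f(Lp')|+C|p-p'|$. Iterate this $|\omega|$ times. ∎

## 3. Invariant measures on the code space

Let $\mathcal M$ be the set of shift-invariant probability measures on infinite sequences of letters. For $\mu\in\mathcal M$, let $h$ be its entropy, and let $h_1,h_2$ be the entropies of its two marginals. Let $\chi_1,\chi_2,\chi_S$ be the integrals of $-\log a_i$, $-\log b_j$ and $-\log|S(p)|$, where $(i,j)$ is the first letter and $p$ is the coded point.

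These six quantities are affine in $\mu$. They satisfy $h\le h_1+h_2$ and $h_i\le\chi_i$. For $i=1,2$ define
$$D_i(\mu):=1+\frac{h_1}{\chi_1}+\frac{h_2}{\chi_2}-\frac{\chi_S+h_1+h_2-h}{\chi_i},\qquad E_i(\mu):=3-\frac{\chi_S+\chi_1+\chi_2-h}{\chi_i},$$
and
$$\mathsf D:=\max\{2,\sup D_1,\sup D_2\},\qquad \mathsf E:=\max\{2,\sup E_1,\sup E_2\}.$$
By the variational principle for pressure [23], $\sup E_2$ is the unique $t$ for which
$$\lim_{n\to\infty}\frac1n\log\sum_{|\omega|=n}s_\omega a_\omega b_\omega^{\,t-2}=0.\tag{3.1}$$
The same holds for $\sup E_1$ with $a$ and $b$ exchanged.

We use the following form of the method of types.

**Lemma 2.** *Let $\delta>0$. For arbitrarily large $n$, the words of length $n$ can be divided into at most $e^{\delta n}$ classes, called types. Each type is associated with a measure in $\mathcal M$ for which the following hold.*

*(i) Its words satisfy $a_\omega=e^{-n\chi_1}$, $b_\omega=e^{-n\chi_2}$ and $\big|\log|S_\omega|+n\chi_S\big|\le\delta n$.*

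*(ii) The numbers of its words, first components and second components are at most $e^{nh}$, $e^{nh_1}$, $e^{nh_2}$, and at least $e^{-\delta n}$ times these values. All its first components occur equally often.*

*Given $\mu\in\mathcal M$, one can arrange that the six quantities of some type are within $\delta$ of those of $\mu$.*

*Proof.* Take $\ell$ large and $n$ a much larger multiple of $\ell$. Classify words by the empirical distribution $\mathbf p$ of their $n/\ell$ consecutive blocks of length $\ell$. Associate with $\mathbf p$ the average of the $\ell$ shifts of the product measure $\mathbf p^{\mathbb N}$.

The number of types is polynomial in $n$. Statement (ii) is the usual estimate for multinomial coefficients, and (i) follows from (2.2) with an error $Cn/\ell$. For the last statement, take $\mathbf p$ close to the distribution of blocks under $\mu$. ∎

## 4. An inequality for paths in a cone

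Let $\varepsilon,\eta>0$. Let $\mathcal C\subset\mathbb R^5$ be a convex cone whose elements $(A,B,T,F_1,F_2)$ satisfy $A,B>0$, $F_1\ge\eta A$, $F_2\ge\eta B$, and
$$\begin{aligned}B-T-F_1-F_2&\le\frac{F_1}{A}(B-A)-\varepsilon B,\\ A-T-F_1-F_2&\le\frac{F_2}{B}(A-B)-\varepsilon A.\end{aligned}\tag{4.1}$$
Let $\gamma(k)$, $k\ge0$, be a piecewise linear path with $\gamma(0)=0$ whose velocities lie in a finite subset of $\mathcal C$. Write $A(k),B(k),\dots$ for its coordinates. Define increasing functions $\varphi_1,\varphi_2$ by
$$\varphi_1(A(k))=F_1(k),\qquad\varphi_2(B(k))=F_2(k),$$
and put
$$m:=\max\{A,B\},\qquad R:=m-T,\qquad \bar R(t):=\max\{R(k):m(k)\le t\}.$$

In the application, $\bar R(t)$ measures the steepest slope created before the scale $e^{-t}$ is reached. The numbers $\varphi_i(t)$ measure the entropy missing in the two coordinates.

**Proposition 1.** *There are arbitrarily large $t$ with $\bar R(t)<\varphi_1(t)+\varphi_2(t)$.*

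*Proof.* Suppose that $\bar R(t)\ge\varphi_1(t)+\varphi_2(t)$ for all $t\ge t_0>0$. Then $\bar R(t)\to\infty$. Call $k$ a *record* if $m(k)\ge t_0$ and $R(k)=\bar R(m(k))$. At a record, put
$$g:=|B-A|,\qquad c:=R-F_1-F_2.$$
Our supposition gives, for $i=1,2$,
$$\varphi_i(t)\le F_i(k)+c(k)\quad\text{if } t\ge m(k)\text{ and }\bar R(t)=R(k).\tag{4.2}$$
Taking $t=m(k)$ shows that $c\ge\eta g$. Then (4.1) forces $g>0$. The records therefore form two disjoint closed sets: the $A$-records, where $A>B$, and the $B$-records, where $B>A$.

**Case I: all late records are of one kind,** say $B$-records. For large $t$, choose a record $k$ as in (4.2). By (4.2) and (4.1),
$$0\le\varphi_1(t)\le\Big(\frac{F_1(k)}{A(k)}-\varepsilon\Big)B(k).$$
Since $B(k)\le t$, this gives $\varphi_1(t)/t\le\varphi_1(A(k))/A(k)-\varepsilon$. As $k\to\infty$ with $t$, taking upper limits gives a contradiction.

**Case II: both kinds occur arbitrarily late.** A *transition* is a pair of records $k<k'$ of different kinds with no record between them. The transitions form an infinite sequence. At each of them $R(k)=R(k')$, by continuity. Give a transition the value
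$$\Theta:=\frac{c(k)}{g(k)}+\frac{c(k')}{g(k')}\ge2\eta.$$
The vector $\gamma(k)/g(k)+\gamma(k')/g(k')\in\mathcal C$ has $A=B$ and $B-T-F_1-F_2=\Theta-1$. Hence $\Theta\le1$ by (4.1).

We show that the values $\Theta,\Theta'$ of successive transitions satisfy
$$\Theta\ge(1+\varepsilon)\Theta'.\tag{4.3}$$
This contradicts the lower bound $2\eta$ and so finishes the proof.

Let the two transitions be $(k_0,k_1)$ and $(k_2,k_3)$. By symmetry, assume that the records in $[k_1,k_2]$ are $B$-records. Write $c_i,g_i$ for the values at $k_i$, and put $\rho:=c_2/g_2$. Consider the linear forms
$$F:=F_1-\rho A,\qquad Q:=B-T-F_1-F_2-\rho(B-A).$$
By (4.1),
$$Q\le \frac{B-A}{A}\,F-\varepsilon B\quad\text{on }\mathcal C.\tag{4.4}$$
We have $Q=c-\rho g$ at $B$-records and $Q=c-g+\rho g$ at $A$-records. In particular, $Q(k_2)=0$.

*The outgoing transition.* Let $\tau:=\gamma(k_3)-\gamma(k_2)\in\mathcal C$. Then $Q(\tau)=-g_3(1-\Theta')$. Since $R(k_2)=R(k_3)$, we have $F_1(\tau)\le c_2-c_3$. Also $A(\tau)\ge g_2+g_3$. Therefore $F(\tau)\le-g_3\Theta'$.

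It follows that every $\nu\in\mathcal C$ with $B(\nu)\ge A(\nu)$ satisfies
$$Q(\nu)\le\frac{1-\Theta'}{\Theta'}\max\{F(\nu),0\}-\varepsilon B(\nu).\tag{4.5}$$
If $F(\nu)\le0$, this follows at once from (4.4). Otherwise apply (4.4) to $\nu+\lambda\tau$ with $\lambda:=F(\nu)/|F(\tau)|$, a vector on which $F$ vanishes.

*The incoming transition.* Define $d$ by $1/d=1/g_0+1/g_1$, and form the convex combination
$$\bar\nu:=\frac d{g_0}\gamma(k_0)+\frac d{g_1}\gamma(k_1).$$
It satisfies $A(\bar\nu)=B(\bar\nu)$ and $Q(\bar\nu)=d(\Theta-1)$. Put
$$\phi(t):=\varphi_1(t)-\rho t-F(\bar\nu).$$
For a record $k\in[k_1,k_2]$, the vector $\nu:=\gamma(k)-\bar\nu$ lies in $\mathcal C$ and has $B(\nu)>A(\nu)$. Moreover, $F(\nu)=\phi(A(k))$ and
$$B(\nu)\ge\frac d{g_0}\big(B(k_1)-B(k_0)\big)\ge d.$$
Suppose that (4.3) fails. Then (4.5) shows that, for these records,
$$\phi(A(k))\le d\Theta\quad\Longrightarrow\quad Q(k)\le d\,(\Theta/\Theta'-1-\varepsilon)<0.\tag{4.6}$$

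We claim that $\phi\le d\Theta$ on $[A(k_1),B(k_2)]$. First let $t\in[A(k_1),B(k_1)]$. Applying (4.2) at $B(k_1)$ to both $k_0$ and $k_1$ gives
$$\varphi_1(t)-\rho t\le F(k_i)+c_i,\qquad i=0,1.$$
Averaging with the weights $d/g_i$ gives $\phi(t)\le d\Theta$.

Next let $t\in[B(k_1),B(k_2)]$. Choose a record $k\in[k_1,k_2]$ as in (4.2). Then
$$\phi(t)\le\phi(A(k))+c(k)-\rho(t-A(k))\le\phi(A(k))+Q(k).$$
Here $A(k_1)\le A(k)\le t-g_{\min}$, where $g_{\min}>0$ is the minimum of $g$ over the records in $[k_1,k_2]$. The claim follows from (4.6) by induction in steps of length $g_{\min}$.

Now (4.6) applies to $k_2$ and contradicts $Q(k_2)=0$. This proves (4.3). ∎

## 5. Covers of the graph

**Proposition 2.** *We have $\overline{\dim}_B\Gamma\le\mathsf E$ and $\dim_H\Gamma\le\mathsf D$.*

*Proof.* Put $\Lambda_\omega:=s_\omega/\min\{a_\omega,b_\omega\}$. Let $Q\subset l_\omega(I^2)$ be a rectangle with sides at most $r$, and suppose that $\min\{a_\omega,b_\omega\}\le r$. By Lemma 1, the graph over $Q$ is covered by
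$$C\sum_{k\le|\omega|}\Lambda_{\omega|k}\tag{5.1}$$
cubes of side $r$.

**Box dimension.** Divide $I^2$ into rectangles $u_U(I)\times v_V(I)$, where $U$ and $V$ are minimal words with $a_U\le r$ and $b_V\le r$. Apply (5.1) to each rectangle, with the word of length $\min\{|U|,|V|\}$ that it determines.

A word $\omega$ occurs in these sums at most $Ca_\omega b_\omega r^{-2}$ times, and only if $\min\{a_\omega,b_\omega\}\ge cr$. For $t>\mathsf E$, the total number of cubes is therefore at most
$$Cr^{-2}\sum_{\min\{a_\omega,b_\omega\}\ge cr}s_\omega(a_\omega+b_\omega)\le Cr^{-t}\sum_\omega s_\omega\big(a_\omega b_\omega^{t-2}+b_\omega a_\omega^{t-2}\big).$$
The last series converges by (3.1).

**Hausdorff dimension.** Let $\varepsilon>0$ and $2\eta:=\mathsf D-2+\varepsilon$. Assign to $\mu\in\mathcal M$ the vector
$$\big(\chi_1,\ \chi_2,\ \chi_S+h_1+h_2-h,\ (1+\eta)\chi_1-h_1,\ (1+\eta)\chi_2-h_2\big).$$
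The positive multiples of these vectors form a convex cone. The inequalities $D_2\le\mathsf D$ and $D_1\le\mathsf D$ are exactly (4.1).

Fix $\delta>0$ and take $n$ from Lemma 2. Cut an infinite sequence $\omega$ into words of length $n$. Their types define a path whose velocity on each interval $[jn,(j+1)n]$ is the vector of the corresponding type. Below, $h,h_i,\chi_S$ denote the resulting step functions of time. Constants depending on $n$ are written $C_n$.

Call an integer $t$ *good* for $\omega$ if
$$\bar R(t)\le\varphi_1(t)+\varphi_2(t)+2(1+\eta).$$
The slopes of $\varphi_i$ are at most $1+\eta$. By Proposition 1, every sequence therefore has infinitely many good integers.

Given $t$, let $k_1,k_2$ be the least multiples of $n$ with $A(k_1)\ge t$ and $B(k_2)\ge t$. Put $Q:=u_{\omega|k_1}(I)\times v_{\omega|k_2}(I)$. Whether $t$ is good depends only on the string of types up to time $\max\{k_1,k_2\}$. There are at most $C_ne^{C\delta t}$ such strings. Fix one for which $t$ is good.

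Let $k\le\min\{k_1,k_2\}$ be a multiple of $n$ that maximizes $m(k)-\int_0^k\chi_S$. By (5.1), the graph over each $Q$ arising from this string is covered by
$$C_nt\exp\Big(m(k)-\int_0^k\chi_S+C\delta t\Big)$$
cubes of side $e^{-t}$. By Lemma 2, the number of these rectangles is at most
$$\exp\Big(\int_0^kh+\int_k^{k_1}h_1+\int_k^{k_2}h_2\Big).$$
The product of the two bounds is
$$C_nt\exp\Big(R(k)+\int_0^{k_1}h_1+\int_0^{k_2}h_2+C\delta t\Big).$$
Now $R(k)\le\bar R(t)+C_n$ and $\int_0^{k_i}h_i\le(1+\eta)t-\varphi_i(t)+C_n$. Since $t$ is good, the product is at most $C_nt\,e^{(\mathsf D+\varepsilon+C\delta)t}$.

For every $t_0$, the cubes obtained from all good strings with $t\ge t_0$ cover $\Gamma$. Hence $\dim_H\Gamma\le\mathsf D+\varepsilon+C\delta$. ∎

## 6. Slope fields and cylinders

Regard a continuous function $\psi:\mathbb X\to\mathbb R$ as a field of slopes $dz/dy$ in the planes $x=\text{const}$. Its pullback under $w_\omega$ is
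$$\omega^*\psi:=\frac{v_\omega'\cdot\psi\circ w_\omega-\partial_y\Phi_\omega}{S_\omega},$$
and $(\omega\omega')^*=\omega'^*\omega^*$. Call a word $\theta$ **dominated** if $b_\theta\le\frac12\min|S_\theta|$. In that case $\theta^*$ contracts the supremum norm by the factor $\frac12$, so it has a unique fixed point $\psi_\theta$.

**Proposition 3.** *Let $\theta$ be dominated, and suppose that $f$ is not a cylinder along $y$. Then there are words $\kappa,\kappa'$ with the same first component, and a point $P\in\Gamma$, such that $\kappa^*\psi_\theta(P)\ne\kappa'^*\psi_\theta(P)$.*

*Proof.* For a field $\psi=\psi^0(x,y)+\psi^1(x,y)z$, the equation $\theta^*\psi=\psi$ reads
$$\psi^1=v_\theta'\,\psi^1\circ l_\theta-\frac{\partial_yS_\theta}{S_\theta},\qquad \psi^0=\frac{v_\theta'\,\psi^0\circ l_\theta+v_\theta'q_\theta\,\psi^1\circ l_\theta-\partial_yq_\theta}{S_\theta}.$$
By (2.2), the $k$-th powers of $g\mapsto v_\theta'\,g\circ l_\theta$ and $g\mapsto v_\theta'\,(g\circ l_\theta)/S_\theta$ have norm at most $C2^{-k}$ on $C^1(I^2)$. The two equations therefore have $C^1$ solutions. Thus $\psi_\theta$ and all its pullbacks are affine in $z$ with $C^1$ coefficients. We regard them as defined on $I^2\times\mathbb R$.

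The solutions of $dz/dy=\psi_\theta$ have the form $z(y)=f_0(x,y)+f_1(x,y)z(0)$, with $f_0,f_1\in C^1$ and $f_1>0$. Put $\Psi:=(z-f_0)/f_1$.

Suppose that the conclusion fails, so that every difference $\kappa^*\psi_\theta-\kappa'^*\psi_\theta=d^0+d^1z$ of the stated kind vanishes on $\Gamma$.

**Case I: one of the differences is not identically zero.** Then $d^1\ne0$ on some open set, and there $f=-d^0/d^1$ is $C^1$. This set contains a rectangle $l_\omega(I^2)$. The identity $f\circ l_\omega=S_\omega f+q_\omega$ shows that $f\in C^1(I^2)$. Hence $f$ is a cylinder along $y$, a contradiction.

**Case II: all the differences vanish identically.** Let $\kappa=(U,V)$ and $\kappa'=(U,V')$, where $v_V(I)$ and $v_{V'}(I)$ are adjacent. Because $L$ is continuous, there is $\bar y\in\{0,1\}$ with $v_V(\bar y)=v_{V'}(\bar y)$. Because $S$ and $q$ are continuous as well, $w_\kappa=w_{\kappa'}$ on the plane $y=\bar y$.

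The functions $\Psi\circ w_\kappa$ and $\Psi\circ w_{\kappa'}$ are constant along the solutions of one and the same linear differential equation. They agree on $y=\bar y$, so they agree everywhere. Thus $\Psi\circ w_{(U,V)}$ does not depend on $V$.

Evaluating at the points $(x',0,f(x',0))$ shows that, for each $x$, the function $y\mapsto\Psi(x,y,f(x,y))$ takes a single value on the dense set of points $v_V(0)$. It is therefore constant and equal to $f(x,0)$. Again $f$ is a cylinder along $y$. ∎

We next insert the words $\kappa,\kappa'$ into a subsystem that has almost the entropies and contraction rates of a given measure. For a set $\mathcal A$ of words, $\mathcal A^*$ denotes the set of their finite concatenations, including the empty word.

**Lemma 3.** *Suppose that $f$ is not a cylinder along $y$. Let $\mu\in\mathcal M$ satisfy $\chi_S<\chi_2$, and let $\delta>0$. There is a set $\mathcal A$ of words of a common length $n$, all beginning with one word $\pi$, with the following properties.*

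*(i) The set $\mathcal U$ of first components has at least $e^{n(h_1-\delta)}$ elements. Each belongs to the same number $K\ge e^{n(h-h_1-\delta)}$ of members of $\mathcal A$.*

*(ii) For $\alpha\in\mathcal A$, the values of $-\frac1n\log a_\alpha$, $-\frac1n\log b_\alpha$ and $-\frac1n\log|S_\alpha|$ are within $\delta$ of $\chi_1,\chi_2,\chi_S$.*

*(iii) $|\partial_y\Phi_\omega|\le Cs_\omega$ on $\mathbb X$ for all $\omega\in\mathcal A^*$.*

*(iv) Each $U\in\mathcal U$ is the first component of two members $\alpha,\alpha'$ such that*
$$|\Phi_{\omega\alpha}(P)-\Phi_{\omega\alpha}(\tilde P)|+|\Phi_{\omega\alpha'}(P)-\Phi_{\omega\alpha'}(\tilde P)|\ge c\,s_\omega|y-\tilde y|$$
*for all $\omega\in\mathcal A^*$ and all $P=(x,y,z)$, $\tilde P=(x,\tilde y,\tilde z)$ in $w_\pi(\mathbb X)$.*

*Proof.* By Lemma 2, choose a type $\mathcal B$ of dominated words that satisfies (i) and (ii) with $\delta/2$ in place of $\delta$. For some $C_1$ we have $\|\omega^*\psi\|\le\frac12\|\psi\|+C_1$ for all $\omega\in\mathcal B$. Put $C_2:=2C_1+1$.

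Apply Proposition 3 to some $\theta\in\mathcal B$, and then prefix both $\kappa$ and $\kappa'$ with a high power of $\theta$. We obtain a box $\mathcal O$, which is a neighbourhood of $P$ in $\mathbb X$, and disjoint compact intervals $J,J'$ such that
$$\kappa^*\psi(\mathcal O)\subset J,\qquad\kappa'^*\psi(\mathcal O)\subset J'\qquad\text{whenever }\|\psi\|\le C_2.$$
Let $C_3$ bound $\|\kappa^*\psi\|$ and $\|\kappa'^*\psi\|$ for these $\psi$. Choose $\pi$ with $w_\pi(\mathbb X)\subset\mathcal O$.

Let $\mathcal A$ consist of all words
$$\pi\omega_1\cdots\omega_k\kappa\quad\text{and}\quad\pi\omega_1\cdots\omega_k\kappa',\qquad\omega_i\in\mathcal B.$$
For large $k$, statements (i) and (ii) hold, and $(\pi\omega_1\cdots\omega_k)^*$ maps the ball of radius $C_3$ into the ball of radius $C_2$. Hence $\|\omega^*0\|\le C_3$ for all $\omega\in\mathcal A^*$. Since $\partial_y\Phi_\omega=-S_\omega\cdot\omega^*0$, this gives (iii).

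For (iv), let $\alpha,\alpha'$ differ only in their endings $\kappa,\kappa'$. On $\mathcal O$, the field $(\omega\alpha)^*0$ takes its values in $J$. Integrating along the segment from $\tilde P$ to $P$ gives
$$|\Phi_{\omega\alpha}(P)-\Phi_{\omega\alpha}(\tilde P)|\ge cs_\omega\,|z-\tilde z-\lambda(y-\tilde y)|$$
for some $\lambda\in J$. The same holds for $\alpha'$ with some $\lambda'\in J'$. Adding the two inequalities proves (iv). ∎

## 7. Entropy of the heights

In this section logarithms are to base 2, and random variables are real and bounded. Following Varjú [22], we average Shannon entropy over shifts of the dyadic partition:
$$H_j(X):=\int_0^1H(\lfloor2^jX+u\rfloor)\,du,\qquad d_j(X):=1-H_j(X)+H_{j-1}(X).$$
A *window* is an interval $W=(j,j+\ell]$ of integers, and $d_W:=\sum_{k\in W}d_k$.

The number $H_j(X)$ is invariant under translation and differs from $H(\lfloor2^jX\rfloor)$ by at most 1. It changes by at most $\log3$ if $X$ is perturbed by at most $2^{-j}$. Consequently,
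$$|X-X'|\le2^{-j-\ell}\quad\Longrightarrow\quad|d_W(X)-d_W(X')|\le4.\tag{7.1}$$

Let $p_j$ be the density of $X$ plus an independent uniform variable on $[0,2^{-j}]$. Its differential entropy is $H_j(X)-j$. If $\zeta$ is an independent fair $0$–$1$ variable, then
$$G_j(t):=H_j(X+\zeta t)-H_j(X)$$
is the Jensen–Shannon divergence between $p_j$ and its translate by $t$. Moreover, $d_j(X)=G_j(2^{-j})$.

Thus $0\le d_j\le1$, and $d_j$ is convex in the law of $X$. In particular, conditioning does not decrease $d_j$ on average, and adding an independent variable does not increase it.

The divergence lies between $\frac12v^2$ and $v$, where $v$ is the total variation distance (Pinsker's inequality and [16]). Write $2^{-j}$ as an integer multiple of $|t|$ plus a remainder smaller than $|t|$. For $0<|t|\le2^{-j}$, the triangle inequality for total variation then gives
$$G_j(t)\le2^j|t|,\qquad d_j(X)\le\frac{\sqrt{2G_j(t)}}{2^j|t|}+2^j|t|.\tag{7.2}$$

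The next lemma is a variant of Hochman's inverse theorem [11]. Its proof uses a decomposition into two-point measures, as in [22].

**Lemma 4.** *Let $\Delta(\ell)/\ell\to\gamma>0$, and let $c_0>0$. There is $c'>0$ such that the following holds for every window $W$ of sufficiently large length $\ell$. Suppose that $X,Y$ are independent, that $d_{W'}(X)\le\Delta(|W'|)$ for all windows $W'\subset W$, and that $d_W(Y)\le(1-c_0)\ell$. Then $d_W(X+Y)\le(\gamma-c')\ell$.*

*Proof.* Put $\varepsilon:=c_0\gamma/40$. We may assume that $d_W(X)\ge(\gamma-\varepsilon)\ell$, since otherwise the conclusion holds. Fix $\ell_1$ with $\Delta(\ell_1)\le(\gamma+\varepsilon)\ell_1$. By averaging, all but a proportion $c_0/10+o(1)$ of the subwindows of length $\ell_1$ contain some $j$ with $d_j(X)\ge\gamma/2$.

On the other hand, at least $c_0\ell/2$ indices $i\in W$ satisfy $1-d_i(Y)\ge c_0/2$. Fix $i_0$ with $2^{1-i_0}\le\gamma/4$. For large $\ell$, at least $c_0\ell/3$ of these indices $i$ admit some
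$$j\in W\cap(i-i_0-\ell_1,\ i-i_0]\quad\text{with}\quad d_j(X)\ge\gamma/2.$$
Consider one such pair $i,j$.

Partition $\mathbb R$ into intervals of length $2^{1-i}$, with a uniform random shift. Draw $Y_1,Y_2$ independently from the law of $Y$ conditioned on the partition and on the interval containing $Y$. If $p$ is the conditional probability of the left half of that interval, then $1-d_i(Y)$ is the expected entropy of $(p,1-p)$. This entropy is at most $2\sqrt{p(1-p)}$. Hence $Y_1,Y_2$ lie in different halves with probability at least $2c_1$, where $c_1:=c_0^2/16$.

The probability that $Y_1$ lies within $c_12^{-i}$ of the midpoint is $c_1$. So, with probability at least $c_1$, the difference $t:=Y_2-Y_1$ satisfies
$$c_12^{-i_0-\ell_1}\le2^j|t|\le\gamma/4.$$
For such $t$, (7.2) gives $G_j(t)\ge2c_2$, where $c_2>0$ does not depend on $\ell$. It also gives $G_{j-\ell_2}(t)\le c_2$ for a suitable fixed $\ell_2$.

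The law of $X+Y$ is an average of translates of the laws of $X+\zeta t$. For every $t$ and $k$,
$$0\le d_k(X)-d_k(X+\zeta t)=G_k(t)-G_{k-1}(t).$$
By convexity,
$$\sum_{j-\ell_2<k\le j}\big(d_k(X)-d_k(X+Y)\big)\ge c_1c_2.$$
Sum this over the indices $i$, omitting the boundedly many near the left end of $W$. Each term is nonnegative and is used at most $\ell_1+\ell_2$ times. We obtain $d_W(X+Y)\le\Delta(\ell)-c_3\ell$ with $c_3>0$ independent of $\ell$. ∎

For the rest of this section, assume that $f$ is not a cylinder along $y$, and let $\mu$ satisfy $\chi_S<h-h_1$. Then $\chi_S<\chi_2$. Take $\mathcal A$ from Lemma 3 and regard its members as letters. Constants may now depend on $\mathcal A$. Put
$$\beta_\pm:=e^{-n(\chi_2\mp\delta)},\qquad\sigma_\pm:=e^{-n(\chi_S\mp\delta)},\qquad\lambda:=\frac{\log\sigma_-}{\log\beta_+}.$$
We take $\delta$ so small that $\beta_+<\sigma_-<\sigma_+<1$ and
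$$(1-\lambda)\log K>\log(1/\sigma_-)-\lambda\log(1/\sigma_+).\tag{7.3}$$
Fix $\sigma_*\in(0,1)$ with $s_{\omega\alpha}\ge\sigma_*s_\omega$ for all $\omega\in\mathcal A^*$ and $\alpha\in\mathcal A$.

Given $\xi=(U_1,U_2,\dots)\in\mathcal U^{\mathbb N}$, choose letters $\alpha_k$ independently and uniformly among those with first component $U_k$. They code a random point $P_\xi\in\Gamma$ whose first coordinate $x_\xi$ is deterministic. For $\omega\in\mathcal A^*$, put
$$Z_{\omega,\xi}:=\Phi_\omega(P_\xi).$$
Conditioning on an initial string of letters, which may be determined by a bounded stopping time, produces another variable of this form. Define
$$\Delta(\ell):=\sup\big\{d_{(i,i+\ell]}(Z_{\omega,\xi}):\ \omega\in\mathcal A^*,\ \xi\in\mathcal U^{\mathbb N},\ 2^{-i}\le s_\omega\big\}.$$

**Proposition 4.** *We have $\Delta(\ell)=o(\ell)$.*

*Proof.* The function $\Delta$ is subadditive, so $\Delta(\ell)/\ell$ converges to its infimum $\gamma$. Suppose that $\gamma>0$. Let $J$ be a large integer.

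**Step 1: two nearly extremal variables.** Choose $\omega,\xi,i$ as in the supremum with $d_{(i,i+J]}(Z_{\omega,\xi})\ge\gamma J-1$. Condition on letters until the extended word first has $s\le2^{-i}/\sigma_*$. By convexity, we may thus assume that
$$2^{-i}\le s_\omega\le2^{-i}/\sigma_*.$$
Now condition on one more letter. Each of the $K$ resulting variables has $d_{(i,i+J]}\le\Delta(J)+C$, and their average is at least $\gamma J-1$. Hence each of them satisfies
$$d_{(i,i+J]}\ge\gamma J-o(J).\tag{7.4}$$
In particular, this holds for $Z:=\Phi_{\omega\alpha}(P)$ and $Z':=\Phi_{\omega\alpha'}(P)$. Here $\alpha,\alpha'$ come from Lemma 3(iv), and $P\in w_\pi(\mathbb X)$ is the random point associated with the shift of $\xi$.

**Step 2: entropy that survives when the tail is known.** Put
$$k:=\lfloor J/\log(1/\beta_-)\rfloor,\qquad j_0:=i+\lceil k\log(1/\sigma_-)\rceil,\qquad j_1:=i+J.$$
Split the code of $P$ into its first $k$ letters $\mathbf a$ and its tail $\mathbf t$. In the next two paragraphs, all entropies are conditional on $\mathbf t$.

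By Lemma 3(iv), the dyadic square of side $2^{-j_1}$ containing $(Z,Z')$ determines the $y$-coordinate of $P$ up to $C\beta_-^k$. It therefore determines $\mathbf a$ up to boundedly many possibilities. Its entropy is at least $k\log K-C$.

By Lemma 3(iii), the first $\lceil\lambda k\rceil$ letters confine $P$ to a rectangle with sides $\sigma_-^k$ and $C\sigma_+^{\lambda k}$. The map $P\mapsto(Z,Z')$ is $Cs_\omega$-Lipschitz in $(y,z)$. So the dyadic square of side $2^{-j_0}$ containing $(Z,Z')$ has entropy at most
$$\lambda k\log K+\log(\sigma_+^{\lambda k}/\sigma_-^k)+C.$$

By (7.3), these two bounds differ by at least $cJ$. By subadditivity of conditional entropy, one of the two variables, say $Z$, satisfies
$$\mathbb E\big[H_{j_1}(Z\mid\mathbf t)-H_{j_0}(Z\mid\mathbf t)\big]\ge4c_0J,\tag{7.5}$$
where $c_0>0$ does not depend on $J$. From now on we write $\omega$ for $\omega\alpha$. Then $Z=\Phi_{\omega\mathbf a}(P')$, where $P'$ is the point coded by $\mathbf t$.

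**Step 3: a convolution in each window.** Fix a large $\ell$, and then a small $\rho>0$, both independent of $J$. Let $x$ be the first coordinate of $P'$. By (2.2), the functions
$$y\longmapsto\log\big|S_{\omega\mathbf a}(x,y)/s_\omega\big|$$
are uniformly Lipschitz and bounded by $CJ$. They can be divided into at most $C_\rho J$ classes of diameter at most $\rho$ in the supremum norm. Let $\hat{\mathbf a}$ be a fixed representative of the class of $\mathbf a$. Since $H(\hat{\mathbf a})=O(\log J)$, conditioning also on $\hat{\mathbf a}$ lowers the left side of (7.5) by only $o(J)$.

Let $W=(j,j+\ell]\subset(j_0+\sqrt J,j_1]$. Let $\mathbf m$ be the shortest prefix of $\mathbf t$ with $s_{\omega\hat{\mathbf a}\mathbf m}\le2^{-j}/\sigma_*$. Since $s_{\omega\hat{\mathbf a}}\ge c2^{-j_0}$, this prefix has at least $c\sqrt J$ letters. For large $J$ it follows that
$$s_{\omega\hat{\mathbf a}\mathbf m}>2^{-j},\qquad b_{\mathbf m}\le\rho s_{\mathbf m}.$$
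Fix one possible value $P'_{\mathbf m}$ of $P'$ with the prefix $\mathbf m$, and put
$$X:=\Phi_{\omega\hat{\mathbf a}}(P'),\qquad Y:=(\Phi_{\omega\mathbf a}-\Phi_{\omega\hat{\mathbf a}})(P'_{\mathbf m}).$$

The points $P'$ and $P'_{\mathbf m}$ differ by at most $b_{\mathbf m}$ in $y$ and $Cs_{\mathbf m}$ in $z$. The function $\Phi_{\omega\mathbf a}-\Phi_{\omega\hat{\mathbf a}}$ has $y$-derivative $O(s_{\omega\hat{\mathbf a}})$, by Lemma 3(iii). Its $z$-derivative is $O(\rho s_{\omega\hat{\mathbf a}})$, by the choice of $\hat{\mathbf a}$ and because $S$ has constant sign. Therefore
$$|Z-X-Y|\le Cs_{\omega\hat{\mathbf a}}(b_{\mathbf m}+\rho s_{\mathbf m})\le C\rho2^{-j}\le2^{-j-\ell}\tag{7.6}$$
if $\rho$ is small enough.

Given $(\hat{\mathbf a},\mathbf m)$, the variables $X$ and $Y$ are independent. Moreover, $X$ has the law of some $Z_{\omega\hat{\mathbf a}\mathbf m,\xi'}$, so it satisfies the hypothesis of Lemma 4 on $W$.

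Given $(\hat{\mathbf a},\mathbf t)$, the variable $X$ is constant, while $Y$ has the same law as it has given $(\hat{\mathbf a},\mathbf m)$. By (7.1) and (7.6),
$$\big|d_W(Y\mid\hat{\mathbf a},\mathbf m)-d_W(Z\mid\hat{\mathbf a},\mathbf t)\big|\le4.\tag{7.7}$$

**Step 4: summation over windows.** Tile $(i,j_1]$ by windows of length $\ell$, leaving fewer than $\ell$ indices over. For a window of the kind considered in Step 3, let $p_W$ be the probability that
$$d_W(Y\mid\hat{\mathbf a},\mathbf m)\le(1-c_0)\ell.$$
Put $p_W:=0$ for the other windows. By (7.5) and (7.7), the expectations of $\ell-d_W(Y\mid\hat{\mathbf a},\mathbf m)$ sum to at least $3c_0J$ when $\ell$ and $J$ are large. Hence
$$\sum_Wp_W\ge2c_0J/\ell.$$

For the windows of Step 3, convexity, (7.6), Lemma 4 and the inequality $\Delta(\ell)\ge\gamma\ell$ give
$$d_W(Z)\le\Delta(\ell)+4-c'\ell\,p_W.$$
For the other windows, except possibly the first, this holds by the definition of $\Delta$. Summing, using (7.4), and letting $J\to\infty$, we obtain
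$$\gamma\le\frac{\Delta(\ell)+4}{\ell}-2c_0c'.$$
This is false for large $\ell$. ∎

## 8. Dimensions of bilinear fractal surfaces

**Proposition 5.** *If $f$ is not a cylinder along $y$, then $\underline{\dim}_B\Gamma\ge E_2(\mu)$ and $\dim_H\Gamma\ge D_2(\mu)$ for every $\mu\in\mathcal M$.*

*Proof.* The graph projects onto $I^2$, so only values greater than 2 need attention.

**Box dimension.** If $E_2(\mu)>2$, then $\chi_S<h-\chi_1\le\chi_2$, and Lemma 3 applies. Let $\omega\in\mathcal A^k$, and let $\alpha,\alpha'$ be as in part (iv) of that lemma. Apply (iv) to the images under $w_\pi$ of the two endpoints of a section of $\Gamma$. It shows that, for every $x\in u_{\omega\alpha\pi}(I)$, the function $f(x,\cdot)$ oscillates by at least $cs_\omega$ on $v_\omega(I)$.

Put $r:=e^{-kn(\chi_2-\delta)}\ge b_\omega$. By the intermediate value theorem, the part of the $r$-neighbourhood of $\Gamma$ over $l_\omega(I^2)$ has volume at least $ca_\omega b_\omega s_\omega$. The whole neighbourhood therefore has volume at least
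$$c\,e^{-kn(\chi_S+\chi_1+\chi_2-h+5\delta)}.$$
Letting $k\to\infty$ and then $\delta\to0$ gives the first inequality.

**Hausdorff dimension.** We have
$$D_2(\mu)=\frac{h_1}{\chi_1}+1+\frac{h-h_1-\chi_S}{\chi_2}.$$
If this exceeds 2, then $\chi_S<h-h_1$, and Proposition 4 applies. Fix $\xi\in\mathcal U^{\mathbb N}$ and a large integer $\ell$. We construct a measure on the section $\Gamma\cap\{x=x_\xi\}$.

Let $\omega\in\mathcal A^*$ be a word whose first component is a prefix of $\xi$, and put $r:=s_\omega\sigma_+^\ell$. The word has $K^\ell$ extensions by $\ell$ letters that are compatible with $\xi$. By Lemma 3(iii), the heights in the corresponding piece of the section form a set of diameter at most $Cr$. Assign to each extension an interval of the $r$-grid that meets this set.

The uniform distribution on the extensions induces a distribution on at most $C\sigma_+^{-\ell}$ intervals. By Proposition 4, its entropy is $(1-o(1))\log\sigma_+^{-\ell}$ as $\ell\to\infty$, uniformly in $\omega$ and $\xi$. For large $\ell$, the intervals of probability at most $\sigma_+^{(1-\delta)\ell}$ therefore carry at least half of the mass.

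Retain $\lceil K^\ell/2\rceil$ extensions assigned to such intervals. For large $\ell$, any interval of length $2r$ meets the height sets of at most a proportion $\sigma_+^{(1-2\delta)\ell}$ of the retained extensions.

Start with the empty word, repeat this selection, and divide mass equally at each stage. This defines a probability measure $\nu_\xi$ on the section.

Given a ball of radius $\varrho<1$, let $k\le k'$ be the largest integers with $\beta_-^{k\ell}\ge\varrho$ and $\sigma_-^{k'\ell}\ge\varrho$. The ball meets at most four pieces of stage $k$. In each of the next $k'-k$ selections we have $r\ge\varrho$. Hence the ball has measure at most
$$4\,(2K^{-\ell})^k\,\sigma_+^{(1-2\delta)\ell(k'-k)}\le C\varrho^{\,t},$$
where $C$ does not depend on $\xi$ and
$$t:=\frac{\log K-\ell^{-1}\log2}{\log(1/\beta_-)}+(1-2\delta)\log\frac1{\sigma_+}\Big(\frac1{\log(1/\sigma_-)}-\frac1{\log(1/\beta_-)}\Big).$$
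As $\ell\to\infty$ and $\delta\to0$, the lower limit of $t$ is at least $1+(h-h_1-\chi_S)/\chi_2$.

Now let balls with radii $\varrho_i$, whose centres have first coordinates $\bar x_i$, cover $\Gamma$. For every $\xi$,
$$1\le C\sum_{i:\ |x_\xi-\bar x_i|\le\varrho_i}\varrho_i^{\,t}.$$
Integrate this against the uniform product measure on $\mathcal U^{\mathbb N}$. By Lemma 3, that measure gives the event $|x_\xi-\bar x_i|\le\varrho_i$ probability at most $C\varrho_i^{\,t'}$, where $t':=\max\{h_1-\delta,0\}/(\chi_1+\delta)$. Thus $\sum_i\varrho_i^{\,t+t'}\ge c$, and $\dim_H\Gamma\ge t+t'$. Let $\ell\to\infty$ and $\delta\to0$. ∎

We can now determine both dimensions for every surface of Section 2.

**Theorem 1.** *Let $f$ be the solution of (2.1).*

*(i) If $f$ is a cylinder along neither variable, then*
$$\dim_H\Gamma=\mathsf D,\qquad\dim_B\Gamma=\mathsf E.$$

*(ii) Suppose that $f$ is a cylinder along $y$. If $f(\cdot,0)$ is $C^1$, both dimensions equal 2. Otherwise both equal $\max\{2,1+t_0\}$, where $t_0$ is the unique solution $t$ of*
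$$\lim_{n\to\infty}\frac1n\log\sum_{|U|=n}s_{(U,1\cdots1)}\,a_U^{\,t-1}=0.$$
*The symmetric statement holds for cylinders along $x$.*

*Proof.* Part (i) follows from Proposition 2, Proposition 5, and Proposition 5 with $x$ and $y$ exchanged.

In (ii), $\Gamma$ is a bi-Lipschitz image of the graph of $\tilde f(x,y):=f(x,0)$. This function solves (2.1) with the data $S(x,0)$ and $q(x,0)$. If it is $C^1$, there is nothing more to prove.

Otherwise $\tilde f$ is not a cylinder along $x$. Take $\mu$ to be the product of an invariant measure in the first coordinate and the Bernoulli measure with weights $b_j$. For the data of $\tilde f$ we then have
$$D_1(\mu)=2+\frac{h_1-\chi_S}{\chi_1}.$$
By the variational principle, the supremum of these values is $1+t_0$. Proposition 5 gives the lower bound.

For the upper bound, apply Lemma 1 on the edge $y=0$ and count as in the first part of Proposition 2. The graph of $f(\cdot,0)$ is covered by
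$$Cr^{-1}\sum_{a_U\ge cr}s_{(U,1\cdots1)}\le Cr^{-t}$$
squares of side $r$, for every $t>\max\{1,t_0\}$. Taking the product with $I$ completes the proof. ∎

**Corollary 1.** *In Example 1, fix the grid, the scaling factors and the heights at the boundary grid points. Then $\dim_H\Gamma=\mathsf D$ and $\dim_B\Gamma=\mathsf E$ for all choices of the interior heights, with at most two exceptions. If the boundary heights are zero, the only possible exception is $f=0$.*

*Proof.* Suppose that two choices both give cylinders along $y$. The difference of the two functions is $C^1$ in $y$, and it is the bilinear surface for the difference of the data.

That surface vanishes on $\partial I^2$, since $L$ maps the boundary into itself. As $L$ also maps grid lines into the boundary, the surface is piecewise linear on each line $x=x_i$. Being $C^1$ on this line and zero at its ends, it vanishes there. So the two choices coincide.

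The same argument applies along $x$. For zero boundary heights, $f=0$ is a cylinder along both variables. ∎

**Corollary 2.** *In case (i) of Theorem 1, suppose that $\mathsf E>2$. Then $\dim_H\Gamma=\dim_B\Gamma$ if and only if some measure maximizing $\max\{E_1,E_2\}$ either has $\chi_1=\chi_2$, or projects to Lebesgue measure on the axis with the smaller $\chi_i$.*

*Proof.* If $\chi_1\le\chi_2$, then $D_1\le D_2$, $E_1\le E_2$, and
$$E_2-D_2=(\chi_1-h_1)\Big(\frac1{\chi_1}-\frac1{\chi_2}\Big).$$
The case $\chi_2\le\chi_1$ is symmetric. The difference $\max E_i-\max D_i$ is therefore nonnegative and lower semicontinuous, while $\max E_i$ is upper semicontinuous. Hence both suprema are attained, and they agree exactly when the difference vanishes at a maximizer of $\max E_i$. Finally, $h_i=\chi_i$ characterizes Lebesgue measure. ∎

**Corollary 3.** *In case (i) of Theorem 1, let the knots be equally spaced, with $M\le N$. Put $\vartheta:=\log M/\log N$ and*
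$$\varrho(\tau):=\lim_{n\to\infty}\Big(\sum_{|U|=n}\Big(\sum_{|V|=n}s_{(U,V)}\Big)^{\tau}\Big)^{1/n}.$$
*Then*
$$\dim_H\Gamma=\max\{2,\ 1+\log_M\varrho(\vartheta)\},\qquad\dim_B\Gamma=\max\{2,\ 2+\log_N(\varrho(1)/M)\}.$$
*In particular, the two dimensions agree when $M=N$.*

*Proof.* Here $D_1\le D_2$ and $E_1\le E_2$. The formula for $\dim_B\Gamma$ is (3.1). For the other formula, note that
$$(D_2-1)\log M=h_1+\vartheta(h-h_1-\chi_S).$$
The supremum of the right side is $\log\varrho(\vartheta)$. This is a weighted variational principle (compare [6]), which we verify directly.

Let $\mathbf p$ be a probability vector on words of length $n$, with first marginal $\mathbf p_1$. By Gibbs' inequality, applied first in $V$ and then in $U$, the maximum of
$$(1-\vartheta)H(\mathbf p_1)+\vartheta H(\mathbf p)+\vartheta\sum_\omega\mathbf p_\omega\log s_\omega$$
is $\log\sum_U(\sum_Vs_{(U,V)})^\vartheta$. For one inequality, take $\mathbf p$ to be the block distribution of a given $\mu$. For the other, take $\mu$ to be the shift average of $\mathbf p^{\mathbb N}$ for a maximizing $\mathbf p$. In both cases use (2.2), divide by $n$, and let $n\to\infty$. ∎

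**Example 2.** Take equally spaced knots with $M=2<N$, zero boundary heights, and interior heights that are not all zero. Let
$$S(x,y):=s_0+(s_1-s_0)x,\qquad0<s_0<s_1<1,\qquad \bar s:=\frac{s_0+s_1}2>\frac1N.$$
Since $S(u_1x,\cdot)+S(u_2x,\cdot)=2\bar s$, we have $\varrho(1)=2N\bar s$ and
$$\dim_B\Gamma=3+\log_N\bar s.$$
The first marginal of the maximizing measure is the equilibrium state of $\log S$ for the tent map. It is not Lebesgue measure, because $S$ takes different values at the fixed points $0$ and $2/3$, so that $\log S$ is not cohomologous to a constant. By Corollary 2,
$$\dim_H\Gamma<\dim_B\Gamma.$$
With the same scaling function and $N=2$, the two dimensions agree.

**Remark 1.** For $M=N$ and a piecewise $C^2$ scaling function of one variable, Corollary 3 gives the formula of [18]. Part (ii) of Theorem 1 covers, for such scaling functions, the product case whose Hausdorff dimension is left open there.

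**Remark 2.** The hypothesis that $S$ has no zeros is used in the distortion bound (2.2) and in pulling back slope fields. We make no claim for scaling functions that vanish. Proposition 1 is specific to two base variables, and the examples in [8] suggest that for three or more variables the Hausdorff dimension need not be a supremum over invariant measures.
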